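\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\Bbeta}{\boldsymbol{\beta}}
\newcommand{\BD}{\boldsymbol{\Delta}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Online Quantile Regression:\\ A Short Proof of Two-Phase Convergence}
\author{Claude}
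\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shen, Xia and Zhou showed that sub-gradient descent on the check loss, using one observation at a time, converges linearly to the noise level and then attains the rate $d/t$, with failure probability exponentially small in the dimension $d$. We give a short, self-contained proof. It rests on one comparison principle: a deterministic sequence that satisfies the mean-square recursion of the algorithm, with the noise term inflated by any factor larger than one, bounds the error with high probability. Each phase then reduces to checking this recursion for an explicit sequence. The argument also locates the threshold for the decay constant $c_5$ of the first-phase stepsize. The theorem holds for all $c_5<1/(4\pi)\approx0.0796$, and it is false for the values above $1/(4\pi)$ in the originally stated range $c_5<0.1$. We further show that the second-phase rate does not require the iterates to stay near the true parameter.
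\end{abstract}

\section{Introduction}\label{sec:intro}

An online estimator uses each observation once and then discards it. This saves memory and computation, but it complicates the statistical analysis, because a loss built from one observation does not concentrate around its mean. We consider the linear quantile model of \citet{koenker}, in which i.i.d.\ pairs $(\X_t,Y_t)\in\RR^d\times\RR$ arrive one at a time and satisfy
\begin{equation}\label{eq:model}
Y_t=\X_t^\top\Bbeta^*+\xi_t,\qquad t=0,1,2,\dots
\end{equation}
Given $\X_t$, the noise $\xi_t$ has $\tau$-th quantile zero. Only its first moment is assumed finite.

\citet{sxz} analyze sub-gradient descent for this model. Their main result, Theorem~1 of that paper, describes two phases. A geometrically decaying stepsize brings the error down to the noise level in $O(d\log(\nm{\Bbeta_0-\Bbeta^*}/\EE|\xi|))$ iterations. A stepsize of order $1/(t+d)$ then gives squared error of order $d/t$. Their proof treats the phases separately. In each, it truncates the covariates, unrolls the error recursion, estimates the resulting weighted sums, applies a sub-Gaussian Azuma inequality, and closes an induction over high-probability events.

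Several other works study closely related algorithms. \citet{jeong} adapt the drift theorem of \citet{hajek} to geometric stepsizes for the absolute loss under Massart corruption. This is the closest analogue of the first phase, although their schedule depends on the horizon and their rate has additional logarithmic factors. Geometric decay on sharp objectives is studied by \citet{goffin} in the deterministic case and by \citet{davis} in the stochastic case. \citet{zhang} build a piecewise Lyapunov function and obtain moment bounds for online quantile regression with constant or polynomially decaying stepsizes. \citet{wei} prove Gaussian approximations for constant stepsizes, and \citet{zhou} find two-phase behavior in a sparse, sliding-window method. These results concern different schedules or give different guarantees, and we know of no other proof of the theorem of \citet{sxz}.

Our main tool comes from stochastic optimization. \citet{harvey} control the moment generating function of an error process one step at a time, and \citet[Proposition~29]{cutler} extend this device to track the squared distance to an optimum. \citet{chen} combine it with a supermartingale to obtain maximal inequalities for contractive stochastic approximation. The stopping argument behind such inequalities is classical \citep{kushner}; see \citet{pham} for recent time-uniform bounds. The one-step method is theirs. We put it in a form that loses an arbitrarily small factor relative to the mean-square recursion, and we find the sequences to which it should be applied. Our contributions are as follows.

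\begin{enumerate}
\item We derive both phases from one comparison principle, Proposition~\ref{prop:compare}. There is no truncation, no unrolled recursion and no appeal to a martingale concentration theorem. The only inputs are the Gaussian moment generating function and the inequalities of Cauchy--Schwarz, Jensen and Markov.
\item We obtain explicit constants and the threshold $1/(4\pi)$ for the first-phase decay constant. A counterexample shows that the threshold cannot be raised.
\item With one more choice of sequence, we prove the second-phase rate without assuming that the iterates remain in the second-phase region. The failure probability of the final estimate then does not grow with the horizon.
\end{enumerate}

Section~\ref{sec:main} describes the algorithm and states the results. Section~\ref{sec:proof} proves the main theorem, using two short lemmas proved in Appendix~\ref{app:lemmas}. Section~\ref{sec:discussion} contains closing remarks. Appendix~\ref{app:rest} proves the additional results, on which the main proof does not depend.

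\section{Online quantile regression via sub-gradient descent}\label{sec:main}

Fix $\tau\in(0,1)$ and let $\nm{\cdot}$ be the Euclidean norm. Starting from an arbitrary $\Bbeta_0\in\RR^d$, the algorithm moves against a sub-gradient of the check loss of the newest observation:
\begin{equation}\label{eq:update}
\Bbeta_{t+1}=\Bbeta_t-\eta_t\g_t,\qquad \g_t=\big(\II\{Y_t<\X_t^\top\Bbeta_t\}-\tau\big)\X_t.
\end{equation}
Ties have probability zero, so the choice of sub-gradient at a tie is irrelevant. We write $\calF_t$ for the $\sigma$-field generated by the observations before time $t$. The following are Assumptions~1 and~2(a) of \citet{sxz}.

\begin{assumption}[Covariates]\label{as:X}
$\X\sim N(\mathbf 0,\bSigma)$, and the eigenvalues of $\bSigma$ lie in $[C_l,C_u]$ for absolute constants $0<C_l\le C_u$.
\end{assumption}

\begin{assumption}[Noise]\label{as:noise}
We have $\gamma:=\EE|\xi|<\infty$. Given $\X$, the noise has a density $h_{\xi|\X}$ and a distribution function $H_{\xi|\X}$ with $H_{\xi|\X}(0)=\tau$. For some $b_0>0$, $h_{\xi|\X}(x)\ge1/b_0$ whenever $|x|\le8(C_u/C_l)^{1/2}\gamma$.
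\end{assumption}

Put $\bar\tau=\max\{\tau,1-\tau\}$, $\kappa=C_u/C_l$ and $L=\kappa\bar\tau^2d$. The \emph{second-phase region} is the ball $\{\Bbeta:\nm{\Bbeta-\Bbeta^*}<8C_l^{-1/2}\gamma\}$, and $t_1$ is the first time the iterates enter it. Given a positive number $D_0\ge\nm{\Bbeta_0-\Bbeta^*}$, set $D_t=(1-c_5/L)^tD_0$. The stepsizes are
\begin{equation}\label{eq:steps}
\eta_t=\frac{C\sqrt{C_l}}{C_u\bar\tau^2}\,\frac{D_t}{d}\quad(t<t_1),\qquad\qquad
\eta_t=\frac{b_0}{C_l}\,\frac{C_a}{t-t_1+C_bd}\quad(t\ge t_1).
\end{equation}
Statements about the second phase are conditional on $\calF_{t_1}$, on the event $t_1<\infty$.

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{as:X} and~\ref{as:noise} hold. Let $C>1$, $0<c_5<1/(4\pi)$, $C_a>12$ and $C_b>C_a/(12d)$, and put $c_0=(1-4\pi c_5)^2/600$. For every initialization, the iterates \eqref{eq:update} with stepsizes \eqref{eq:steps} behave as follows.
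\begin{enumerate}
\item \emph{Phase one.} Let $\calE_t$ be the event that
\[
\nm{\Bbeta_s-\Bbeta^*}\le\sqrt{2\pi}\,\big(CD_s+2C_l^{-1/2}\gamma\big)\qquad\text{for all }s\le\min\{t,t_1\}.
\]
Then $\calE_0$ holds surely, and for every $t$,
\[
\PP(\calE_t\setminus\calE_{t+1})\le e^{-c_0d},\qquad \PP(\calE_t^{\rm c})\le(1+2t/L)\,e^{-c_0d}.
\]
On $\calE_{t+1}\cap\{t<t_1\}$,
\begin{equation}\label{eq:phase1}
\nm{\Bbeta_{t+1}-\Bbeta^*}^2\le72C^2\Big(1-c_5\frac{C_l}{C_u}\frac1{\bar\tau^2d}\Big)^{t+1}D_0^2.
\end{equation}
With $T_1=\lceil(L/c_5)\log^+(C\sqrt{C_l}D_0/\gamma)\rceil$, we have $t_1\le T_1$ on $\calE_{T_1}$.

\item \emph{Phase two.} Let $C^*=8C_a^2+C_b$. For every $t\ge t_1$, outside an event of probability at most $e^{-d/600}\le e^{-c_0d}$, if $\Bbeta_{t_1},\dots,\Bbeta_t$ lie in the second-phase region, then
\begin{equation}\label{eq:phase2}
\nm{\Bbeta_{t+1}-\Bbeta^*}^2\le C^*\frac{C_u}{C_l^2}\,\frac{d}{t+1-t_1+C_bd}\,b_0^2.
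\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Relation to the original statement]
Theorem~\ref{thm:main} has the assumptions, stepsizes and rates of Theorem~1 of \citet{sxz}. Three points in the first phase need comment.

First, the original statement allows any $c_5<0.1$, while its proof takes $c_5$ sufficiently small. Proposition~\ref{prop:sharp}(a) below shows that the statement is false for $1/(4\pi)<c_5<0.1$. Our $c_0$ is universal away from the threshold; for instance, $c_0\ge2\cdot10^{-5}$ for all $c_5\le0.07$.

Second, $e^{-c_0d}$ is a failure probability per iteration. This is how it arises in the original induction, and how it is used in Corollary~1 there, where it becomes $Te^{-c_0d}$. Proposition~\ref{prop:sharp}(b) shows that some accumulation is unavoidable in phase one.

Third, the original bound has $\nm{\Bbeta_0-\Bbeta^*}$ in place of $D_0$, and its proof takes the two to be equal. The stepsize depends only on $CD_0$, so a larger $D_0$ is the same as a larger $C$, on which the original constant is allowed to depend.
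\end{remark}

\begin{proposition}\label{prop:sharp}
Let $\bSigma=\mathbf I_d$, $C_l=C_u=1$, $\tau=1/2$ and $D_0=\nm{\Bbeta_0-\Bbeta^*}=1$. Let $\xi=\gamma\zeta$, where $\zeta$ is standard Laplace and independent of $\X$. Fix $C>1$, $C_0>0$ and $0<c_5<0.1$, and define
\[
F_T=\big\{t_1>T,\ \nm{\Bbeta_T-\Bbeta^*}^2>C_0(1-c_5/L)^T\big\}.
\]
\begin{enumerate}
\item[(a)] If $c_5>1/(4\pi)$, there is $k>0$ such that, for every large $d$, some $T\le d/k$ and $\gamma>0$ satisfy $\PP(F_T)\ge k/d^2$. In particular, no bound of the form $Te^{-cd}$ holds.
\item[(b)] For every $d$, $\sup_{T,\gamma}\PP(F_T)=1$.
\end{enumerate}
\end{proposition}

The original proof of the second phase uses the local curvature of the loss at every time from $t_1$ to $t$, so it concerns iterates that stay in the second-phase region. Part~2 of Theorem~\ref{thm:main} makes this explicit. The iterates may well leave that region, however, since $b_0$ can be much larger than $\gamma$. The next result removes the condition. Its constant may also involve the absolute constant $\kappa$.

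\begin{theorem}\label{thm:free}
Under the conditions of Theorem~\ref{thm:main}, there is a constant $C^{**}$, depending only on $C_a$, $C_b$ and $\max\{1,\kappa/C_b\}$, such that for every $T\ge t_1$, with probability at least $1-e^{-d}$,
\[
\nm{\Bbeta_T-\Bbeta^*}^2\le C^{**}\frac{C_u}{C_l^2}\,\frac{d}{T-t_1+C_bd}\,b_0^2.
\]
\end{theorem}

If $T\ge2T_1$, then $T-t_1\ge T/2$ on $\calE_{T_1}$. The two theorems therefore give a bound on the final estimate whose failure probability does not depend on the horizon.

\begin{corollary}
Under the conditions of Theorem~\ref{thm:main}, for every $T\ge\max\{1,2T_1\}$, with probability at least $1-(2+2T_1/L)e^{-c_0d}$,
\[
\nm{\Bbeta_T-\Bbeta^*}^2\le2C^{**}\frac{C_u}{C_l^2}\,\frac dT\,b_0^2.
\]
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Replace $\X,\xi,\Bbeta,D_t,\eta_t$ by $\X/\sqrt{C_l}$, $\xi/b_0$, $\sqrt{C_l}\Bbeta/b_0$, $\sqrt{C_l}D_t/b_0$, $C_l\eta_t/b_0$. This preserves \eqref{eq:model} and \eqref{eq:update}, so we may assume $C_l=b_0=1$ and $C_u=\kappa$. The noise density is then at least one on $[-8\gamma,8\gamma]$, which forces $8\gamma\le1/2$.

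Write $\BD_t=\Bbeta_t-\Bbeta^*$ and $\mu=1/\sqrt{2\pi}$. For fixed $\BD\in\RR^d$, put
\[
\g=\big(\II\{\xi<\inp{\X}{\BD}\}-\tau\big)\X,\qquad m(\BD)=\EE\inp{\BD}{\g}.
\]
Lemma~\ref{lem:drift} gives the drift bounds
\begin{equation}\label{eq:drift}
m(\BD)\ge\mu\nm{\BD}-\gamma,\qquad m(\BD)\ge\min\big\{\nm{\BD}^2/2,\ \nm{\BD}/4\big\}.
\end{equation}
The usual mean-square bound for one step is $\EE\nm{\BD-\eta\g}^2\le\nm{\BD}^2-2\eta m(\BD)+L\eta^2$. Lemma~\ref{lem:mgf} shows that the exponential moment obeys almost the same bound: if $\lambda,\eta>0$ and $u:=\lambda L\eta^2/d\le1/8$, then
\begin{equation}\label{eq:mgf}
\log\EE\exp\big(\lambda\nm{\BD-\eta\g}^2\big)\le\lambda\big\{(1+16u)\nm{\BD}^2-2\eta m(\BD)+(1+8u)L\eta^2\big\}.
\end{equation}
This leads to the following principle.

\begin{proposition}[Comparison]\label{prop:compare}
Let $\BD_0$ and the stepsizes be deterministic, let $N$ be a stopping time, and fix $A>1$ and $T\ge0$. Suppose that numbers $\alpha_t\ge1/4$, $w_t\ge L\eta_t^2$ and $r_t>0$ satisfy $r_0^2\ge2\nm{\BD_0}^2$ and, for all $t<T$,
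\begin{align}
\nm{\BD_t}^2-2\eta_tm(\BD_t)+L\eta_t^2&\le\alpha_t\nm{\BD_t}^2+w_t\quad\text{on }\{t<N\},\label{eq:H1}\\
r_{t+1}^2&\ge\alpha_tr_t^2+Aw_t.\label{eq:H2}
\end{align}
Then, with $\delta=\exp\{-(A-1)^2d/(300A)\}$,
\begin{align}
\PP\big(N\ge T,\ \nm{\BD_T}>r_T\big)&\le\delta,\label{eq:fixed}\\
\PP\big(\nm{\BD_t}>r_t\text{ for some }t\le\min\{N,T\}\big)&\le\Big(1+4A\sum_{t<T}w_t/r_t^2\Big)\delta.\label{eq:max}
\end{align}
\end{proposition}

\begin{proof}
Define
\[
c=\frac{1-1/A}{150},\qquad p=cAd,\qquad V_t=\frac{\nm{\BD_t}^2}{r_t^2},\qquad W_t=e^{pV_t},\qquad\theta_t=\frac{Aw_t}{r_{t+1}^2}.
\]
By \eqref{eq:H2}, $\alpha_tr_t^2/r_{t+1}^2\le1-\theta_t$, so $\theta_t\le1$ and $r_t^2\le4r_{t+1}^2$. Apply \eqref{eq:mgf} with $\lambda=p/r_{t+1}^2$, for which $u\le c\theta_t\le1/8$, and then use \eqref{eq:H1}. On $\{t<N\}$,
\begin{align*}
\log\EE[W_{t+1}\mid\calF_t]
&\le\lambda(\alpha_t+16c\theta_t)\nm{\BD_t}^2+\lambda(1+8c)w_t\\
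&\le p\big\{(1-\theta_t+64c\theta_t)V_t+(1/A+8c)\theta_t\big\}\\
&\le(1-\rho_t)\,pV_t+\rho_t\,(1-75c)p,\qquad\text{where }\rho_t=(1-64c)\theta_t.
\end{align*}
The last step uses $1/A+8c=1-142c\le(1-64c)(1-75c)$. Put $M=e^{(1-75c)p}$. By convexity of the exponential,
\begin{equation}\label{eq:key}
\EE[W_{t+1}\mid\calF_t]\le(1-\rho_t)W_t+\rho_tM\qquad\text{on }\{t<N\}.
\end{equation}
Since $W_0\le e^{p/2}\le M$, induction gives $\EE[W_t\II\{N\ge t\}]\le M$ for all $t\le T$. Markov's inequality and $Me^{-p}=\delta$ yield \eqref{eq:fixed}.

For \eqref{eq:max}, let $S$ be the minimum of $N$, $T$ and the first time at which $V_t>1$. Summing \eqref{eq:key} over $t<S$ gives $\EE W_S\le M(1+\sum_{t<T}\rho_t)$, and $\rho_t\le4Aw_t/r_t^2$. On the event in \eqref{eq:max} we have $W_S>e^p$, so Markov's inequality applies again.
\end{proof}

\medskip
\noindent{\sc First Phase Analysis.}
Use the stepsize $\eta_t=CD_t/L$ at all times; this does not change the iterates up to time $t_1$. Assume $L\ge1/2$, which is automatic for $d\ge2$.\footnote{If $L<1/2$, then $d=1$ and $0.29<\tau<0.71$. The bound on $\PP(\calE_t^{\rm c})$ is trivial, and the per-iteration bound only asks for a constant chance of success. The variable $(1-\tau)X_t$ has standard deviation between $0.29$ and $0.71$. Hence, with conditional probability at least $0.02$, we have $\xi_t<0$, $X_t\Delta_t\ge0$ and $(1-\tau)|X_t|\in[0.2,0.4]$. The iterate then moves towards, and possibly past, $\beta^*$ by between $0.2\eta_t$ and $0.4\eta_t$. For the radii defined next, $r_t-r_{t+1}\le0.2\eta_t$ and $r_{t+1}\ge(\sqrt{2\pi}/4-0.2)\eta_t\ge0.4\eta_t$. So $|\Delta_t|\le r_t$ implies $|\Delta_{t+1}|\le r_{t+1}$ on this event, and $\PP(\calE_t\setminus\calE_{t+1})\le0.98\le e^{-c_0}$.}
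Choose
\[
r_t=\frac{CD_t+2\gamma}{\mu},\qquad\alpha_t=1-\frac{2\mu\eta_t}{r_t},\qquad w_t=L\eta_t^2+2\gamma\eta_t=\mu\eta_tr_t,\qquad A=2-4\pi c_5,
\]
and let $N$ be the first time at which $\nm{\BD_t}>r_t$. Then $r_0\ge\sqrt{2\pi}\nm{\BD_0}$. Since $\eta_t/r_t\le\mu/L$, we have $\alpha_t\ge1-1/(\pi L)\ge1/4$ and $w_t/r_t^2\le1/(2\pi L)$.

For $t<N$, the first bound in \eqref{eq:drift} gives $m(\BD_t)\ge\mu\nm{\BD_t}^2/r_t-\gamma$, which implies \eqref{eq:H1}. As $r_{t+1}=r_t-c_5\eta_t/\mu$,
\[
r_{t+1}^2\ge r_t^2-2c_5\eta_tr_t/\mu=r_t^2-4\pi c_5w_t=\alpha_tr_t^2+Aw_t,
\]
which is \eqref{eq:H2}. We have $1<A<2$, so $\delta\le e^{-c_0d}$. The two probability bounds now follow from \eqref{eq:fixed} and \eqref{eq:max}, because $\calE_t\setminus\calE_{t+1}\subset\{N=t+1\}$ and $\calE_t^{\rm c}\subset\{N\le t\}$.

The remaining claims are deterministic. If $8\gamma\le\nm{\BD_s}\le r_s$, then $\nm{\BD_s}\le\sqrt{2\pi}(CD_s+\nm{\BD_s}/4)$, and hence $\nm{\BD_s}\le7CD_s$. Also $\nm{\BD_{t_1}}<\nm{\BD_{t_1-1}}$ when $t_1\ge1$. Thus $\nm{\BD_{t+1}}\le7CD_t$ on $\calE_{t+1}\cap\{t<t_1\}$. This implies \eqref{eq:phase1}, since $1-c_5/L\ge1-1/\pi\ge49/72$. Finally, $CD_{T_1}\le\gamma$, so $r_{T_1}\le3\sqrt{2\pi}\gamma<8\gamma$, and $t_1\le T_1$ on $\calE_{T_1}$.

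\medskip
\noindent{\sc Second Phase Analysis.}
Condition on $\calF_{t_1}$ and restart the clock at $t_1$. Then $\nm{\BD_0}<8\gamma\le1/2$ and $\eta_t=C_a/n_t$, where $n_t=t+C_bd>1$. Choose
\[
r_t^2=\frac{C^*\kappa d}{n_t},\qquad\alpha_t=1-\frac{3}{2(n_t+1)}\ge\frac14,\qquad w_t=L\eta_t^2,\qquad A=2,
\]
and let $N$ be the first time at which $\nm{\BD_t}\ge8\gamma$. We have $r_0^2\ge1$ because $C^*\ge C_b$.

For $t<N$, the second bound in \eqref{eq:drift} gives $2\eta_tm(\BD_t)\ge C_a\nm{\BD_t}^2/n_t$, which implies \eqref{eq:H1}. Since $C^*\ge8C_a^2$ and $L\le\kappa d$,
\[
r_{t+1}^2-\alpha_tr_t^2=\frac{C^*\kappa d}{2n_t(n_t+1)}\ge\frac{C^*\kappa d}{4n_t^2}\ge2w_t,
\]
which is \eqref{eq:H2}. Now \eqref{eq:fixed}, with $T=t+1$ and $\delta=e^{-d/600}$, is part~2 of the theorem. \qed

\section{Discussions}\label{sec:discussion}

The switching time $t_1$ depends on the unknown $\Bbeta^*$, but the proof does not require this choice. The first-phase analysis controls the geometric schedule at all times, and the second-phase analysis only needs a starting point in the second-phase region. One may therefore switch at the deterministic time $T_1$.

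Proposition~\ref{prop:compare} uses the model only through \eqref{eq:mgf}. It applies to any stochastic approximation scheme with such a one-step bound, and reduces the analysis of a stepsize schedule to solving the scalar inequality \eqref{eq:H2}.

We have not decided the boundary case $c_5=1/(4\pi)$. Nor do we know whether the constant in Theorem~\ref{thm:free} can be made independent of $\kappa$ when $C_b$ is much smaller than $\kappa$. The regret and batch results of \citet{sxz} are outside the scope of this paper.

\begin{thebibliography}{99}

\bibitem[Chen et~al.(2023)]{chen}
Z.~Chen, S.~T. Maguluri, and M.~Zubeldia.
Concentration of contractive stochastic approximation: Additive and multiplicative noise.
arXiv:2303.15740, 2023.

\bibitem[Cutler et~al.(2023)]{cutler}
J.~Cutler, D.~Drusvyatskiy, and Z.~Harchaoui.
Stochastic optimization under distributional drift.
\emph{Journal of Machine Learning Research}, 24, 2023. arXiv:2108.07356.

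\bibitem[Davis et~al.(2019)]{davis}
D.~Davis, D.~Drusvyatskiy, and V.~Charisopoulos.
Stochastic algorithms with geometric step decay converge linearly on sharp functions.
arXiv:1907.09547, 2019.

\bibitem[Goffin(1977)]{goffin}
J.-L. Goffin.
On convergence rates of subgradient optimization methods.
\emph{Mathematical Programming}, 13:329--347, 1977.

\bibitem[Hajek(1982)]{hajek}
B.~Hajek.
Hitting-time and occupation-time bounds implied by drift analysis with applications.
\emph{Advances in Applied Probability}, 14(3):502--525, 1982.

\bibitem[Harvey et~al.(2019)]{harvey}
N.~J.~A. Harvey, C.~Liaw, Y.~Plan, and S.~Randhawa.
Tight analyses for non-smooth stochastic gradient descent.
In \emph{Conference on Learning Theory}, 2019.

\bibitem[Jeong et~al.(2024)]{jeong}
H.~Jeong, D.~Needell, and E.~Rebrova.
Stochastic gradient descent for streaming linear and rectified linear systems with adversarial corruptions.
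arXiv:2403.01204, 2024.

\bibitem[Koenker and Bassett(1978)]{koenker}
R.~Koenker and G.~Bassett.
Regression quantiles.
\emph{Econometrica}, 46(1):33--50, 1978.

\bibitem[Kushner(1967)]{kushner}
H.~J. Kushner.
\emph{Stochastic Stability and Control}.
Academic Press, 1967.

\bibitem[Pham et~al.(2025)]{pham}
T.~Pham, A.~Rinaldo, and P.~Sarkar.
Time-uniform concentration bounds for iterative algorithms.
arXiv:2511.18273, 2025.

\bibitem[Shen et~al.(2025)]{sxz}
Y.~Shen, D.~Xia, and W.-X. Zhou.
Online quantile regression.
\emph{Journal of Machine Learning Research}, 26(231):1--55, 2025. arXiv:2402.04602.

\bibitem[Wei et~al.(2026)]{wei}
Z.~Wei, J.~Li, L.~Wang, and W.~B. Wu.
Finite-sample distribution theory and efficient large-scale inference for online quantile regression.
arXiv:2610.05869, 2026.

\bibitem[Zhang et~al.(2025)]{zhang}
Y.~Zhang, D.~Huo, Y.~Chen, and Q.~Xie.
A piecewise Lyapunov analysis of sub-quadratic SGD: Applications to robust and quantile regression.
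arXiv:2504.08178, 2025.

\bibitem[Zhou and Lin(2026)]{zhou}
Z.~Zhou and N.~Lin.
Adaptive iterative hard thresholding for online high-dimensional quantile regression.
arXiv:2606.28652, 2026.

\end{thebibliography}

\appendix

\section{Proof of Additional Results}\label{app:rest}

\subsection{Proof of Theorem~\ref{thm:free}}

We keep the normalization and the clock of the second-phase analysis. The drift is linear near the origin but only bounded below by a constant far from it, so we use a radius that is logarithmic when it is large. The exponential tail of the Lyapunov function of \citet{zhang} serves the same purpose.

Let $K=C_a^2\max\{1,\kappa/C_b\}$, so that $w_t:=L\eta_t^2\le Kn_0/n_t^2$. Choose $A>1$, depending only on $K$, such that
\[
(1+24AK)\exp\{-(A-1)^2/(300A)\}\le e^{-1}.
\]
Fix $T$, put $\ell=4+AK$ and $B=(e^\ell-1)\sqrt{n_0n_T}$, and define
\[
r_t=\log(1+B/n_t),\qquad q_t=\frac{\min\{1,1/r_t\}}{n_t},\qquad\alpha_t=1-3q_t.
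\]
Let $N$ be the first time at which $\nm{\BD_t}>r_t$. For $t\le T$ we have $B/n_t\ge(e^\ell-1)\sqrt{n_0/n_t}$, so concavity of the logarithm gives $r_t\ge\ell\sqrt{n_0/n_t}$. Consequently $r_0\ge4$ and $n_t\min\{r_t,r_t^2\}\ge\ell n_0$. This yields $q_t\le1/4$, hence $\alpha_t\ge1/4$, and also $Aw_t\le q_tr_t^2$.

For $t<N$, \eqref{eq:drift} gives $m(\BD_t)\ge\frac14\min\{1,1/r_t\}\nm{\BD_t}^2$. As $C_a>12$, this implies \eqref{eq:H1}. Convexity of $n\mapsto\log(1+B/n)$ gives
\[
r_t-r_{t+1}\le\frac{B}{n_t(n_t+B)}=\frac{1-e^{-r_t}}{n_t}\le q_tr_t.
\]
Thus $r_{t+1}^2\ge(1-2q_t)r_t^2\ge\alpha_tr_t^2+Aw_t$, which is \eqref{eq:H2}. Finally, $r_t\ge B/(n_t+B)$, so
\[
\sum_{t<T}\frac{w_t}{r_t^2}\le Kn_0\sum_{t<T}\Big(\frac1{n_t}+\frac1B\Big)^2\le2Kn_0\Big(\frac2{n_0}+\frac{T}{B^2}\Big)\le6K.
\]
By \eqref{eq:max}, $\PP(N\le T)\le(1+24AK)\delta\le e^{-d}$. When $N>T$,
\[
\nm{\BD_T}^2\le(B/n_T)^2\le e^{2\ell}C_bd/n_T.
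\]
This proves the theorem with $C^{**}=e^{2\ell}C_b$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Here $L=d/4$ and $\eta_t=CD_t/L$. Consider the noiseless recursion
\[
\BD_{t+1}=\BD_t-\tfrac12\eta_t\operatorname{sign}(\inp{\X_t}{\BD_t})\X_t.
\]
Almost surely $\BD_t\ne\mathbf 0$ and $\inp{\X_t}{\BD_t}\ne0$ for all $t$. Fix $T$ and the variables $\X_t,\zeta_t$. For all sufficiently small $\gamma$, the first $T$ errors of the algorithm then coincide with the noiseless ones, and $t_1>T$. Hence $\PP(F_T)\to\PP\{\nm{\BD_T}^2>C_0(1-c_5/L)^T\}$ as $\gamma\to0$, and it suffices to study the noiseless recursion.

(a) Let $v_t^2=\EE\nm{\BD_t}^2$. Since $m(\BD)=\mu\nm{\BD}$, $\EE\nm{\g_t}^2=L$ and $L>\mu^2$,
\[
v_{t+1}^2\ge v_t^2-2\mu\eta_tv_t+L\eta_t^2\ge\max\big\{(1-\mu^2/L)v_t^2,\ (v_t-\mu\eta_t)^2\big\}.
\]
For $s=\lceil Kd\rceil$, the first bound gives $\liminf_{d\to\infty}v_s/D_s\ge\exp\{4K(c_5-1/(4\pi))\}$. Fix $K$ so that the right side exceeds $1+\mu C/c_5$. For large $d$ and all $T\ge s$, the second bound gives
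\[
v_T\ge v_s-\mu\sum_{t\ge s}\eta_t=v_s-\mu CD_s/c_5\ge D_s,
\]
and $D_s\to e^{-4Kc_5}>0$. Moreover, $\nm{\BD_T}\le1+\frac12\sum_t\eta_t\nm{\X_t}$, so $\EE\nm{\BD_T}^4=O(d^2)$ by Minkowski's inequality. The Paley--Zygmund inequality yields
\[
\PP\big(\nm{\BD_T}^2>v_T^2/2\big)\ge\frac{v_T^4}{4\,\EE\nm{\BD_T}^4}\ge\frac{k'}{d^2},
\]
with $k'>0$ independent of $d$ and $T$. It remains to take $T\ge s$ of order $d$ with $C_0(1-c_5/L)^T\le D_s^2/2$.

(b) Let $S_t=\frac12\sum_{j>t}\eta_j\nm{\X_j}$ be the path length after time $t+1$. It is finite almost surely, so $\BD_\infty=\lim_t\BD_t$ exists. It is independent of $\calF_{t+1}$, and the law of $S_t/\eta_t$ does not depend on $t$. Choose $K>0$ with $\PP(S_t\le K\eta_t)\ge1/2$. We have $\nm{\BD_{t+1}}>K\eta_t$ if $\nm{\BD_t}\ge2K\eta_t$ and $\nm{\X_t}<2K$, and also if $\nm{\BD_t}<2K\eta_t$ and $\nm{\X_t}>6K$. Therefore, for every $t$,
\[
\PP(\BD_\infty\ne\mathbf 0\mid\calF_t)\ge\tfrac12\min\big\{\PP(\nm{\X}<2K),\ \PP(\nm{\X}>6K)\big\}>0.
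\]
By L\'evy's zero--one law, $\BD_\infty\ne\mathbf 0$ almost surely. Hence $\PP\{\nm{\BD_T}^2>C_0(1-c_5/L)^T\}\to1$ as $T\to\infty$. \qed

\section{Technical Lemmas}\label{app:lemmas}

Both lemmas use the normalization $C_l=b_0=1$. For fixed $\BD$, write $z=\inp{\X}{\BD}\sim N(0,\sigma^2)$, where $\nm{\BD}^2\le\sigma^2\le\kappa\nm{\BD}^2$. The first lemma is the sub-gradient form of the linear and quadratic excess-risk bounds of \citet{sxz}.

\begin{lemma}\label{lem:drift}
Under Assumptions~\ref{as:X} and~\ref{as:noise}, both bounds in \eqref{eq:drift} hold for every $\BD\in\RR^d$.
\end{lemma}

\begin{proof}
The indicators $\II\{\xi<z\}$ and $\II\{0<z\}$ can differ only when $|z|\le|\xi|$. Since $\EE z=0$,
\[
m(\BD)=\EE\big[z\,\II\{\xi<z\}\big]\ge\EE\big[z\,\II\{0<z\}\big]-\EE|\xi|=\mu\sigma-\gamma.
\]
This proves the first bound. If $\sigma\ge8\gamma$, it also gives $m(\BD)\ge(\mu-1/8)\sigma\ge\sigma/4$. If $\sigma<8\gamma$, the density bound shows that $H_{\xi|\X}(z)-\tau$ has the sign of $z$ and modulus at least $\min\{|z|,\sigma\}$. Using $x\min\{x,\sigma\}\ge\sigma x-\sigma^2/4$ for $x\ge0$, we obtain
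\[
m(\BD)=\EE\big[z\,(H_{\xi|\X}(z)-\tau)\big]\ge\sigma\,\EE|z|-\sigma^2/4=\big(\sqrt{2/\pi}-1/4\big)\sigma^2\ge\sigma^2/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mgf}
Under Assumption~\ref{as:X}, inequality \eqref{eq:mgf} holds whenever $\lambda,\eta>0$ and $u=\lambda\kappa\bar\tau^2\eta^2\le1/8$.
\end{lemma}

\begin{proof}
Put $U=-4\lambda\eta\inp{\BD}{\g}$. Expanding the square and applying the Cauchy--Schwarz inequality,
\[
\log\EE e^{\lambda\nm{\BD-\eta\g}^2}\le\lambda\nm{\BD}^2+\tfrac12\log\EE e^{U}+\tfrac12\log\EE e^{2\lambda\eta^2\nm{\g}^2}.
\]
We have $\EE U=-4\lambda\eta m(\BD)$ and $|U|\le4\lambda\eta\bar\tau|z|$. Let $U'$ be an independent copy of $U$. The standard symmetrization argument, using the convexity of $\exp$ and $\cosh$, gives
\[
\EE e^{U-\EE U}\le\EE e^{U-U'}=\EE\cosh(U-U')\le\EE\cosh(2U)\le\EE\cosh(8\lambda\eta\bar\tau z)\le e^{32u\lambda\nm{\BD}^2}.
\]
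Finally, $\nm{\g}^2\le\kappa\bar\tau^2\nm{\bSigma^{-1/2}\X}^2$, and $\nm{\bSigma^{-1/2}\X}^2$ is chi-squared with $d$ degrees of freedom. Hence
\[
\tfrac12\log\EE e^{2\lambda\eta^2\nm{\g}^2}\le-\frac d4\log(1-4u)\le\frac{du}{1-4u}\le(1+8u)\lambda L\eta^2.
\]
Combining the three displays proves \eqref{eq:mgf}.
\end{proof}

\end{document}
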